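\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Stable hypersurfaces in a slab]{On the stable constant mean curvature hypersurfaces in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study constant mean curvature hypersurfaces with free boundary between two parallel hyperplanes of $\R^{n+1}$. By finding all critical points of a non-monotonic period integral and of the enclosed volume, we classify the stable embedded ones in the remaining dimensions $n\geq8$: the stable unduloids form exactly one interval. This proves the picture found numerically by Koiso and Miyamoto. It follows that for $n\geq9$ the isoperimetric region in the slab is unique for all but at most two volumes.
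\end{abstract}

\maketitle

\section{Introduction}

The stable shapes of a liquid drop meeting two parallel plates at right angles were determined by Athanassenas \cite{Ath} and Vogel \cite{Vog} in 1987. In arbitrary dimension their problem reads as follows. Let $\Sigma$ be a compact connected embedded hypersurface in the slab $\R^n\times[0,1]$, $n\geq2$, which meets the walls exactly along its nonempty boundary. It is \emph{stationary} for the area at fixed enclosed volume if it has constant mean curvature and is orthogonal to the walls. A stationary $\Sigma$ is \emph{stable} if
\begin{equation}\label{stab}
\int_\Sigma \bigl(|\nabla f|^2-|\mathrm{II}|^2f^2\bigr)\geq0
\quad\text{ whenever }\ \int_\Sigma f=0,
\end{equation}
where $\mathrm{II}$ is the second fundamental form. The problem is to find all stable hypersurfaces.

We recall the standard reductions; see \cite{PR,LXX,KM1}. By Alexandrov reflection, a stationary $\Sigma$ is a hemisphere or, after a translation, has the form $|x|=u(z)$ with $u>0$ and
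\begin{equation}\label{cmc}
\frac{n-1}{u\sqrt{1+u_z^2}}-\frac{u_{zz}}{(1+u_z^2)^{3/2}}=nH,
\qquad u_z(0)=u_z(1)=0.
\end{equation}
Here the constant $H$ is the mean curvature. Hemispheres are stable. Constant solutions of Eq.~\eqref{cmc} are cylinders, which are stable exactly when $u\geq\sqrt{n-1}/\pi$. Non-constant solutions are pieces of Delaunay \emph{unduloids}, and they are unstable unless $u$ is monotone. For each $r>1$ there is, up to reflection, exactly one monotone solution with $\max u/\min u=r$. We denote the hypersurface by $\U(r)$, its mean curvature by $H(r)$, and its enclosed volume by $V(r)$. It tends to the thinnest stable cylinder as $r\to1$, and to the unit hemisphere as $r\to\infty$. So one has to decide for which $r$ it is stable.

The answer depends on the dimension. No $\U(r)$ is stable for $n=2$ \cite{Ath,Vog}. Pedrosa-Ritor\'e \cite{PR} extended this to $n\leq7$, and discovered that for $n\geq9$ some $\U(r)$ is isoperimetric, hence stable. For $r$ close to $1$, $\U(r)$ is unstable if $n\leq10$ and stable if $n\geq11$, while for large $r$ it is always unstable; see Li-Xia-Xiong \cite{LXX}. Hartley \cite{Har} related stability to the sign of $V'$ under additional hypotheses on $V$, and obtained stable unduloids for $n=8$.

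For $n\geq8$, these results do not describe the set of stable $\U(r)$. Koiso-Miyamoto \cite{KM1,KM2} evaluated $H(r)$ and $V(r)$ by numerical integration, and concluded from the graphs that this set is a single interval. To our knowledge, this has not been proved in any dimension. We prove it in all of them.

\begin{theorem}\label{thm1}
Let $n\geq8$. There are numbers $1\leq r_1<r_2<\infty$, depending only on $n$, such that the stable hypersurfaces in $\R^n\times[0,1]$ are exactly the hemispheres, the cylinders of radius at least $\sqrt{n-1}/\pi$, and the unduloids $\U(r)$ with $r>1$ and $r_1\leq r\leq r_2$. Moreover:

\textup{(a)} When $8\leq n\leq10$, we have $r_1>1$.

\textup{(b)} When $n\geq11$, we have $r_1=1$, and $r_2/n\to2/\pi$ as $n\to\infty$.
\end{theorem}

Ainouz-Souam \cite{AS} showed that a stable immersed hypersurface with free boundary in the slab is a circular cylinder or a graph, provided that each of its boundary components is embedded. Hence Theorem \ref{thm1} also holds in this larger class.

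The numbers $r_1$ and $r_2$ are characterized by the next theorem, which confirms the signs of $V'$ and $H'$ tabulated in \cite{KM1} for $n\geq8$.

\begin{theorem}\label{thm2}
\textup{(a)} For all $n\geq2$ and $r>1$, $\U(r)$ is stable if and only if $V'(r)\leq0$.

\textup{(b)} When $8\leq n\leq10$, $V$ has exactly two critical points in $(1,\infty)$, a local maximum at $r_1$ and a local minimum at $r_2$. When $n\geq11$, it has exactly one, a minimum at $r_2$.

\textup{(c)} When $n=8$, $H$ has exactly two critical points in $(1,\infty)$, a local minimum at some $r_0<r_1$ and a local maximum at some $r_3>r_2$. When $n\geq9$, it has exactly one, a maximum at some $r_3>r_2$.

All critical points in \textup{(b)} and \textup{(c)} are nondegenerate.
\end{theorem}

In particular, two stable unduloids enclosing the same volume are congruent. We apply this to the isoperimetric problem in the slab, where the area on the walls is not counted. By \cite{PR} (see also \cite{Ros}), isoperimetric regions exist for every volume, and each is bounded by a hemisphere, a stable cylinder or a stable $\U(r)$. For $n\geq9$ there is a volume at which the first two do not occur.

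\begin{theorem}\label{thm3}
Let $n\geq9$. There are $0<v_1<v_2<\infty$ such that for $v\neq v_1,v_2$ the isoperimetric region of volume $v$ in $\R^n\times[0,1]$ is unique up to isometries. It is bounded by a hemisphere if $v<v_1$, by a cylinder if $v>v_2$, and by $\U(r(v))$ if $v_1<v<v_2$, where $r(v)$ is continuous and strictly decreasing.
\end{theorem}

The order of the three phases comes from a scaling argument. The new point is the uniqueness in the middle phase.

Our approach comes from the work of Liu-Lu \cite{LL} on the planar dual Minkowski problem, which builds on Andrews \cite{And}. They controlled a half-period integral that is not monotonic in the amplitude. Their idea was to use monotonicity in the exponent to reduce to a borderline case, to treat large amplitudes separately, and to cover the remaining compact range by convexity and finitely many values of elementary functions. Here $H(r)$ is such an integral, and the dimension plays the part of the exponent; see Section \ref{sec2}.

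Since we have to count critical points, we apply this scheme to an elementary kernel that generates the derivative of the integral. The kernel is found in Section \ref{sec3} by writing a Laplace transform as a quotient of Gamma functions. This device is due to Tao \cite{Tao}, who used it for the planar $L_p$ dual Minkowski problem to deduce monotonicity from the positivity of the kernel. Our kernel changes sign. In Section \ref{sec4}, large amplitudes are handled by a residue expansion, uniformly in $n$. Section \ref{sec5} reduces all $n\geq9$ to $n=9,10,11$, and Section \ref{sec6} treats $n=8$. No numerical integration is used.

\section{The half-period integral}\label{sec2}

Throughout, $m=n-1$, $W=\sqrt{1+u_z^2}$, and $\omega_n$ is the volume of the unit ball of $\R^n$. We first take $H=1$ and leave the width of the slab free. The differential equation in \eqref{cmc} has the first integral
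\begin{equation}\label{first}
u^m/W-u^n=E.
\end{equation}
Unduloids correspond to $0<E<E_0:=m^m/n^n$, and we write
\[
E=E_0e^{-t},\qquad t>0.
\]
The extreme radii $u_-<m/n<u_+$ are the roots of $u^m(1-u)=E$ in $(0,1)$. Since $\frac{\dd}{\dd t}u_-<0<\frac{\dd}{\dd t}u_+$, the map $t\mapsto r=u_+/u_-$ is an increasing diffeomorphism from $(0,\infty)$ onto $(1,\infty)$. From now on we use $t$ as the parameter.

Let $u=u(z;t)$ be the solution with $u(0)=u_-$. It first reaches $u_+$ at
\begin{equation}\label{L}
L(t)=\int_{u_-}^{u_+}\frac{(u^n+E)\dd u}{\sqrt{u^{2m}-(u^n+E)^2}}.
\end{equation}
The profile of $\U(r)$ is $y\mapsto u(Ly)/L$, $0\leq y\leq1$. Therefore
\[
H=L,\qquad V=\omega_nL^{-n-1}\int_0^Lu^n\dd z.
\]
We also need
\[
S=\int_{u_-}^{u_+}\sqrt{u^{2m}-(u^n+E)^2}\dd u=\int_0^L\frac{u^mu_z^2}{W}\dd z.
\]
It satisfies $\dd S/\dd E=-L$, that is $S'=EL$, and $S\to0$ as $t\to0$. Put
\begin{equation}\label{Q}
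M=\frac{S+EL}{E_0},\qquad w=\frac{e^{-t}L}{M},\qquad
Q=n\,\frac{L'}{L}\Bigl(\frac{n+1}{w}-2\Bigr).
\end{equation}
Then $M'=e^{-t}L'$ and $0<w<1$.

\begin{lemma}\label{lemV}
We have $V'=\omega_nEL^{-n}(1-Q)$. Moreover, the area of $\U(r)$ is larger than $(n+1)HV$.
\end{lemma}

\begin{proof}
Let $X=\int_0^Lu^n\dd z$ and $Y=\int_0^Lu^mW\dd z$. By \eqref{first}, $Y=S+X+EL$. The differential equation can be written as $(u^mu_z/W)_z=mu^{m-1}W-nu^m$. Multiplying by $u$ and integrating, we get $-S=mY-nX$. Hence
\[
X=nS+mEL,\qquad Y=(n+1)S+nEL.
\]
The area of $\U(r)$ is $n\omega_nL^{-n}Y$, and $nY-(n+1)X=EL>0$. This is the second claim. Since $X'=EL+mEL'$,
\[
\omega_n^{-1}L^{n+2}V'=LX'-(n+1)XL'=EL^2-nL'\bigl[(n+1)S+mEL\bigr].
\]
The bracket equals $EL\bigl(\frac{n+1}{w}-2\bigr)$, and the first claim follows.
\end{proof}

The next proof follows the usual eigenvalue argument, as in \cite{Vog,KM1}. Lemma \ref{lemV} allows us to reduce the resulting conditions to one inequality.

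\begin{lemma}\label{lemS}
$\U(r)$ is stable if and only if $Q\geq1$, that is, $V'\leq0$.
\end{lemma}

\begin{proof}
Expand $f$ in \eqref{stab} into spherical harmonics on $\mathbb S^{n-1}$. The horizontal components of the unit normal are Jacobi fields of degree one. Their radial factor $1/W$ is positive and satisfies the Neumann condition. So the quadratic form is nonnegative in degree one, and then in all higher degrees. Only degree zero contributes to $\int_\Sigma f$, so we may take $f=\varphi(z)/W$. Stability then means that
\[
I(\varphi,\varphi):=\int_0^L\Bigl(\frac{u^m}{W^3}\varphi_z^2-\frac{mu^{m-2}}{W}\varphi^2\Bigr)\dd z\geq0
\quad\text{ whenever }\ \int_0^Lu^m\varphi\dd z=0.
\]
Let $J\varphi=(u^mW^{-3}\varphi_z)_z+mu^{m-2}W^{-1}\varphi$, and let $\lambda_1<\lambda_2<\cdots$ be the Neumann eigenvalues of $-J$ on $[0,L]$. Put $\eta=\pd_tu$ and $\zeta=u-zu_z$. Differentiating the equation along translations, along $t$ and along dilations gives
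\[
Ju_z=0,\qquad J\eta=0,\qquad J\zeta=nu^m.
\]
We also have $\eta(0)<0<\eta(L)$, $u_{zz}(L)<0$, and
\[
\eta_z(0)=\zeta_z(0)=0,\qquad \eta_z(L)=-L'u_{zz}(L),\qquad \zeta_z(L)=-Lu_{zz}(L).
\]
Since $u_z>0$ in $(0,L)$, Sturm's separation theorem shows that $\eta$ has exactly one zero. Thus its Pr\"ufer angle starts at $\pi/2$ and ends in $(\pi,2\pi)$. The final angle is less than, equal to, or greater than $3\pi/2$ according as $L'$ is positive, zero, or negative. Hence $\lambda_1<0$, and $\lambda_2$ has the sign of $L'$.

The function $\psi=L'\zeta-L\eta$ satisfies both Neumann conditions, so
\begin{equation}\label{psi}
I(\psi,\varphi)=-nL'\int_0^Lu^m\varphi\dd z\quad\text{ for all }\varphi.
\end{equation}
The $t$-derivative of the profile $u(Ly)/L$ is $-\psi(Ly)/L^2$. Therefore $\int_0^Lu^m\psi\dd z$ has the sign of $-V'$, which is that of $Q-1$.

If $L'<0$, then $Q<0$, and $\U(r)$ is unstable because $\lambda_2<0$. If $L'=0$, then $Q=0$, $\psi$ lies in the kernel of $I$, and $\int u^m\psi\neq0$. Adding a multiple of $\psi$ to the first eigenfunction shows that $\U(r)$ is again unstable. If $L'>0$, then $I$ is nondegenerate of index one, and by \eqref{psi} the admissible $\varphi$ form the $I$-orthogonal complement of $\psi\neq0$. Such a form is nonnegative on this complement exactly when $I(\psi,\psi)\leq0$. By \eqref{psi}, this means $Q\geq1$.
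\end{proof}

This proves Theorem \ref{thm2}(a). We assume $n\geq8$ from now on. The other statements will follow from the next lemma, whose proof occupies Sections \ref{sec3}--\ref{sec6}.

\begin{lemma}\label{lemMain}
There are $0\leq t_0\leq t_1<t_2<t_3<\infty$ such that, for $t>0$,
\begin{gather*}
L'>0\ \text{ in }(t_0,t_3),\qquad L'<0\ \text{ outside }[t_0,t_3],\\
Q>1\ \text{ in }(t_1,t_2),\qquad Q<1\ \text{ outside }[t_1,t_2],
\end{gather*}
and all positive zeros of $L'$ and of $Q-1$ are simple. Moreover:

\textup{(a)} When $n=8$, $0<t_0<t_1$.

\textup{(b)} When $n=9,10$, $0=t_0<t_1$.

\textup{(c)} When $n\geq11$, $t_0=t_1=0$, and $ne^{-t_2/m}\to\pi/2$ as $n\to\infty$.
\end{lemma}

Let $r_i$ correspond to $t_i$. We have $u_-(1-u_-)^{1/m}=E_0^{1/m}e^{-t/m}$, with $\frac1n<1-u_-<1$ and $\frac mn<u_+<1$. Hence $re^{-t/m}\to1$ as $n\to\infty$, uniformly in $t$. Thus Lemmas \ref{lemV}--\ref{lemMain} give Theorems \ref{thm1} and \ref{thm2}.

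\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\A(v)$ be the least area enclosing volume $v$. The map $(x,z)\mapsto(cx,z)$ multiplies volume by $c^n$, and area by a factor between $c^m$ and $c^n$. So $\A$ is continuous. For $c<1$ the factor equals $c^m$ for cylinders, and is smaller for hemispheres and unduloids. Consequently, if the cylinder is a minimizer for some volume, it is the only one for every larger volume.

Apply the same maps with $c\downarrow1$ to a minimizer of volume $v$ and mean curvature $H$. The first variation formula bounds the upper right Dini derivative by $D^+\A(v)\leq nH$. We have $(n+1)Hv\leq\A(v)$, with equality for hemispheres and strict inequality for cylinders and, by Lemma \ref{lemV}, for unduloids. Hence $G(v)=\A(v)v^{-n/(n+1)}$ is nonincreasing, and $D^+G(v)<0$ whenever a cylinder or an unduloid is a minimizer. If a hemisphere is a minimizer for $v$, then comparison with smaller hemispheres shows that $G$ is constant on $(0,v]$. So the hemisphere is the only minimizer for every smaller volume.

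Let $v_1$ be the supremum of the volumes of minimizing hemispheres, and $v_2$ the infimum of the volumes of minimizing cylinders. By Theorem \ref{thm1}, only hemispheres are stable for small volumes, and only cylinders for large ones. Thus $0<v_1\leq v_2<\infty$. By continuity the cylinder is a minimizer at $v_2$, so the result of \cite{PR} quoted in the introduction gives $v_1<v_2$. For $v_1<v<v_2$, every minimizer is some $\U(r)$ with $r_1\leq r\leq r_2$. By Theorem \ref{thm2}, $V$ is strictly decreasing on this interval, and $r(v)$ is its inverse.
\end{proof}

We shall count the zeros of $Q-1$ by finding the sign of $Q'$ at each of them.

\begin{lemma}\label{lemX}
At any $t>0$ with $Q(t)=1$, we have
\[
0<L'\leq\frac{wL}{mn}\qquad\text{and}\qquad L''<L'Q'<L''+\frac{n+1}{m}L'.
\]
\end{lemma}

\begin{proof}
Let $\ell=L'/L$. Then $Q=1$ gives $\ell=\frac{w}{n(n+1-2w)}\in(0,\frac{w}{mn}]$. Since $w'/w=-1+(1-w)\ell$, logarithmic differentiation of \eqref{Q} yields
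\[
Q'-\frac{L''}{L'}=\frac{n+1}{n+1-2w}\bigl(1-(1-w)\ell\bigr)-\ell.
\]
The right hand side is at least $1-2\ell>0$, and is less than $(n+1)/m$.
\end{proof}

\section{An elementary kernel}\label{sec3}

For $x>0$ and $y\geq0$, let
\begin{equation}\label{b}
b(x)=\frac1{e^x-1}-\frac1x+\frac12=\sum_{k=1}^\infty\frac{2x}{x^2+4\pi^2k^2},
\qquad \theta(y)=\frac{e^{-2y}}{1+e^{-y}}.
\end{equation}
From the series and from $b'(x)=x^{-2}-(2\sinh\frac x2)^{-2}$ we see that
\begin{equation}\label{bprop}
0<b<\tfrac12,\qquad 0<b'\leq\tfrac1{12},\qquad b'\text{ is decreasing on }[0,1].
\end{equation}
Writing $q=e^{-y}$, we also have
\begin{equation}\label{tprop}
\tfrac34q^2\leq-\theta'(y)=q^2\,\frac{2+q}{(1+q)^2}\leq\tfrac34.
\end{equation}
Put $d(x)=b(x/m)-b(x/n)$, and define
\begin{equation}\label{kappa}
\phi_n(x)=b(x)+d(x)+\theta(x/n)-\tfrac12,\qquad \kappa(x)=\kappa_n(x)=\frac{\phi_n(x)}{x}.
\end{equation}
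Equivalently,
\begin{equation}\label{kappa2}
\kappa(x)=\frac{b(x)}x+\int_{1/n}^{1/m}b'(x\xi)\dd\xi+\int_0^{1/n}\theta'(x\xi)\dd\xi.
\end{equation}
So $\kappa$ is smooth on $[0,\infty)$ and $-\frac3{32}\leq\kappa\leq\frac1{12}+\frac1{672}$. In particular $|\kappa|<\frac1{10}$.

Let $\mu$ be Binet's function, defined by $\Gamma(s)=\sqrt{2\pi}\,s^{s-1/2}e^{-s+\mu(s)}$. It tends to zero as $|s|\to\infty$ in $\operatorname{Re}s\geq0$. For $\operatorname{Re}s>0$, Binet's first formula \cite[\S12.31]{WW} states that $\mu(s)=\int_0^\infty e^{-sx}b(x)x^{-1}\dd x$. Thus
\begin{equation}\label{Lam}
\Lambda(s):=\mu(s)+\mu(ms)+2\mu(ns/2)-2\mu(ns)=\int_0^\infty e^{-sx}\,\frac{b(x)+h(x)}x\dd x,
\end{equation}
where $h(x)=b(x/m)+2b(2x/n)-2b(x/n)$. By \eqref{bprop}, $0<h(x)<\frac{x}{4m}$.

\begin{lemma}\label{lemLap}
Let $L_0=\pi\sqrt m/n$. For $s>0$,
\begin{equation}\label{Lhat}
\widehat L(s):=\int_0^\infty e^{-st}L(t)\dd t
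=\frac{\pi}{2}\,\frac{(2^nE_0)^{-s}\,\Gamma(s)\Gamma(ms+1)}{\Gamma(\frac{ns+1}2)\Gamma(\frac{ns+3}2)}
=\frac{L_0\,e^{\Lambda(s)}}{s+1/n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E(u,\xi)=\sqrt{u^{2m}-\xi^2}-u^n$ for $u>0$ and $0<\xi<u^m$. Then $S$ is the area of $\{\mathcal E>E\}$. Since $L=-\dd S/\dd E$,
\[
E_0^s\,\widehat L(s)=\int_0^{E_0}E^{s-1}L\dd E=\iint_{\{\mathcal E>0\}}\mathcal E^{s-1}\dd u\dd\xi.
\]
Substitute $\xi=u^m\sin\alpha$ and then $u=x\cos\alpha$. We get $\mathcal E=x^m(1-x)\cos^n\alpha$ and $\dd u\dd\xi=x^m\cos^{n+1}\alpha\dd x\dd\alpha$. So the integral equals
\[
\int_0^1x^{ms}(1-x)^{s-1}\dd x\int_0^{\pi/2}\cos^{ns+1}\alpha\dd\alpha
=\frac{\Gamma(ms+1)\Gamma(s)}{\Gamma(ns+1)}\cdot\frac{\sqrt\pi\,\Gamma(\frac{ns}2+1)}{2\,\Gamma(\frac{ns+3}2)}.
\]
The duplication formula gives the first expression in \eqref{Lhat}. It also gives $\Gamma(s+\frac12)=\sqrt{2\pi}\,s^se^{-s+\mu(2s)-\mu(s)}$, from which the second follows.
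\end{proof}

Write $\kappa^{*j}$ for the $j$-fold convolution of $\kappa$ on $[0,\infty)$. The following is the analogue of Tao's formula \cite{Tao} for the integral \eqref{L}.

\begin{lemma}\label{lemg}
$L$ extends to a $C^2$ function on $[0,\infty)$ with $L(0)=L_0$, and
\begin{equation}\label{g}
g:=\frac{L'}{L_0}=\sum_{j=1}^\infty\frac{\kappa^{*j}}{j!},\qquad
g'=\kappa'+\sum_{j=2}^\infty\frac{\kappa(0)\kappa^{*(j-1)}+\kappa'*\kappa^{*(j-1)}}{j!}.
\end{equation}
Moreover,
\begin{equation}\label{rough}
L\leq L_0e^{t/10},\qquad wL\leq\tfrac98L_0e^{-4t/5},\qquad Q(0)=mn\kappa(0)=\frac{n^2-10n+10}{12}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\log\frac{s}{s+1/n}=-\int_0^\infty e^{-sx}(1-e^{-x/n})x^{-1}\dd x$ and
\[
2b(2y)-b(y)-(1-e^{-y})=\tfrac12\tanh\tfrac y2-1+e^{-y}=\theta(y)-\tfrac12.
\]
Hence \eqref{Lam} and \eqref{Lhat} say that $s\widehat L(s)=L_0e^{\widehat\kappa(s)}$. Since $|\kappa^{*j}(t)|\leq10^{-j}t^{j-1}/(j-1)!$, both series in \eqref{g} converge locally uniformly, and the sum $g$ of the first satisfies $|g|\leq\frac1{10}e^{t/10}$. The continuous functions $L$ and $L_0(1+\int_0^tg)$ have the same Laplace transform for large $s$, so they coincide. This proves \eqref{g} and the first bound. Next,
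\begin{equation}\label{M}
M(t)=L_0\Bigl(1+\int_0^te^{-x}g(x)\dd x\Bigr)\geq\tfrac89L_0,
\end{equation}
which gives the bound for $wL=e^{-t}L^2/M$. Finally, $w(0)=1$ and $g(0)=\kappa(0)=\frac1{12}+\frac1{12mn}-\frac3{4n}$.
\end{proof}

The next lemma lets us control $\kappa$ on intervals by a few of its values.

\begin{lemma}\label{lemC}
\textup{(a)} For every $n\geq8$, $\kappa_n'$ is convex on $[0,6]$.

\textup{(b)} For $n=8,9$, we have $(x^2\kappa_n)'<0$ on $[6,m]$.
\end{lemma}

\begin{proof}
(a) With $c_k=2\pi k$, the series in \eqref{b} gives
\[
\Bigl(\frac{b(x)}x\Bigr)'''=\sum_k\frac{48x(c_k^2-x^2)}{(x^2+c_k^2)^4},\qquad
b^{(4)}(x)=\sum_k\frac{48x(x^4-10c_k^2x^2+5c_k^4)}{(x^2+c_k^2)^5}.
\]
The first sum is nonnegative on $[0,2\pi]$, and the second on $[0,1]$. Also
\[
\theta^{(4)}(y)=q-\frac{q(1-q)(1-10q+q^2)}{(1+q)^5}\geq0.
\]
By \eqref{kappa2}, $\kappa'''\geq0$ on $[0,6]$.

(b) We have $x^2\kappa=\frac{x}{e^x-1}-1+xd(x)+x\theta(x/n)$, and the first term is decreasing. By \eqref{bprop}, $d'\leq\frac1{12mn}$ on $[0,m]$, so $(xd)'\leq\frac1{6n}$ there. The factor $(2+q)/(1+q)^2$ in \eqref{tprop} decreases in $q$, so $\theta''\leq-2\theta'$. Hence $\theta+y\theta'$ is nonincreasing on $[0,1]$, and
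\[
(x^2\kappa)'\leq\tfrac1{6n}+\theta\bigl(\tfrac6n\bigr)+\tfrac6n\theta'\bigl(\tfrac6n\bigr),\qquad 6\leq x\leq m.
\]
The right hand side is less than $\frac1{48}-0.0393<0$ for $n=8$, and less than $\frac1{54}-0.0186<0$ for $n=9$.
\end{proof}

\section{The case $t\geq n-1$}\label{sec4}

For large $t$ the kernel is negative, and there is much cancellation in \eqref{g}. We use instead the variable $p=e^{-t/m}$, and write $L(t)=F(p)$. Then
\begin{equation}\label{F}
mL'=-pF'(p),\qquad m^2L''+mL'=p^2F''(p).
\end{equation}
Our aim is to show that $F$ is uniformly concave for $p\leq1/e$. Let
\[
\rho(\sigma)=\frac{\sigma-1/m}{\sigma-1/n}\,e^{-\Lambda(\sigma)},\qquad \rho_j=\rho(j/m).
\]

\begin{lemma}\label{lemrho}
We have $0<\sigma\rho'/\rho<1$ for $\sigma\geq2/m$. In particular, $\rho_2\leq\rho_j\leq\frac j2\rho_2$ for $j\geq2$. Moreover, $m\rho_2>4$.
\end{lemma}

\begin{proof}
By \eqref{Lam}, $0<-\sigma\Lambda'(\sigma)<\frac12+\frac1{4m\sigma}\leq\frac58$. With $x=m\sigma\geq2$, the rational factor contributes to $\sigma\rho'/\rho$ the positive amount
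\[
\frac{x}{n(x-1)(x-m/n)}\leq\frac2{n+1}\leq\frac29.
\]
This proves the first claim. Next, $\Lambda(2/m)\leq\mu(2/m)+\frac18$. Since $-\sigma\mu'<\frac12$, the function $e^{-\mu(\sigma)}/\sigma$ is decreasing. Together with $\mu(\sigma)\leq\frac1{12\sigma}$, this gives $me^{-\mu(2/m)}\geq7e^{-7/24}$. Thus
\[
m\rho_2=\tfrac{n}{n+1}\,me^{-\Lambda(2/m)}\geq\tfrac{56}9e^{-5/12}>4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemSer}
As $p\to0$, we have $F'(p)\to a_1$ and $F''(p)\to2a_2$, where $a_1>0$. These numbers satisfy $na_1\to\pi/2$ and $a_2\to-1/2$ as $n\to\infty$. For $t\geq m$,
\begin{equation}\label{series}
-F''(p)=\frac{L_0}{2\pi}\sum_{j=2}^\infty j\rho_jT_j\,p^{j-2},
\end{equation}
where $|T_j|\leq2t/\pi$ for all $j$. If $m\nmid j$, then $T_j=\cot\frac{\pi j}{2m}$ for even $j$, and $T_j=-\tan\frac{\pi j}{2m}$ for odd $j$.
\end{lemma}

\begin{proof}
By \eqref{Lhat}, $\widehat L$ is meromorphic, with poles of order at most two among the points $-j/m$, $j\geq0$. The reflection formula gives $\widehat L(\sigma)\widehat L(-\sigma)=L_0^2K(\sigma)/(\sigma^2-n^{-2})$, and hence, for $\operatorname{Re}\sigma\geq0$,
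\begin{equation}\label{refl}
\widehat L(-\sigma)=\frac{L_0\,e^{-\Lambda(\sigma)}}{\sigma-1/n}K(\sigma),
\qquad K(\sigma)=\frac{\cos^2(\pi n\sigma/2)}{\sin(\pi\sigma)\sin(\pi m\sigma)}.
\end{equation}
The function $K$ has period $2$ and tends to $-1$ as $|\operatorname{Im}\sigma|\to\infty$. So \eqref{Lhat} and \eqref{refl} show that $s\widehat L(s)$ is uniformly bounded on the circles $|s|=(j+\frac12)/m$. By Laplace inversion and Jordan's lemma,
\begin{equation}\label{res}
L(t)=\sum_{j=0}^\infty\Res_{s=-j/m}e^{st}\widehat L(s)=1+a_1p+a_2p^2+\cdots,\qquad t>0.
\end{equation}
The $j$-th term is $e^{-jt/m}$ times an affine function of $t$ whose coefficients are bounded in $j$. So the series may be differentiated termwise. From \eqref{Lhat},
\[
a_1=\frac{\pi}{2m}\,\frac{(2^nE_0)^{1/m}\,\Gamma(-\frac1m)}{\Gamma(-\frac1{2m})\Gamma(1-\frac1{2m})},\qquad
a_2=-\frac{\pi}{2m}\,\frac{(2^nE_0)^{2/m}\,\Gamma(-\frac2m)}{\Gamma(-\frac12-\frac1m)\Gamma(\frac12-\frac1m)}.
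\]
Since $(2^nE_0)^{1/m}\to2$, the claims about $a_1$ and $a_2$ follow.

By \eqref{F}, \eqref{refl} and \eqref{res},
\[
-p^2F''(p)=m^2L_0\sum_{j=2}^\infty\Res_{\sigma=j/m}\sigma\rho(\sigma)e^{-\sigma t}K(\sigma).
\]
If $m\nmid j$, then $K$ has a simple pole at $j/m$ with residue $T_j/(2\pi m)$, and $|T_j|\leq\cot\frac\pi{2m}<2m/\pi$. Now let $j=km$. If $nk$ is odd, then $K$ is regular at $k$, and we set $T_j=0$. If $nk$ is even, then $K(k+\epsilon)=(\pi^2m\epsilon^2)^{-1}+O(1)$. The corresponding term has the form in \eqref{series} with
\[
T_j=\frac2\pi\Bigl(\frac1k+\frac{\rho'(k)}{\rho(k)}-t\Bigr).
\]
By Lemma \ref{lemrho}, this lies in $(-2t/\pi,0)$.
\end{proof}

\begin{lemma}\label{lemConc}
For $0<p\leq1/e$,
\[
-F''(p)\geq\max\Bigl\{\frac{L_0}{22},\ \frac{|a_2|}{5}\Bigr\}
\qquad\text{and}\qquad F''(p)=2a_2\bigl(1+O(p|\log p|)\bigr),
\]
where the implied constant is independent of $n$.
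\end{lemma}

\begin{proof}
Recall that $m\geq7$ and that $x\cot x$ is decreasing on $(0,\pi)$. Hence
\[
\tfrac7mT_2\geq\cot\tfrac\pi7>2.07,\qquad \tfrac7mT_4\geq\cot\tfrac{2\pi}7>0.79,\qquad T_6>0,
\]
while $|T_3|\leq\tan\frac{3\pi}{14}<0.8$ and $|T_5|\leq\tan\frac{5\pi}{14}<2.08$. For $j\geq7$ we use
\[
\tfrac7m|T_j|\,p^{j-2}\leq\tfrac{14}\pi|\log p|\,p^{j-2}\leq\tfrac{14}\pi e^{2-j},
\qquad \sum_{j\geq7}j^2e^{2-j}\leq\frac{49e^{-5}}{1-64/(49e)}<0.636.
\]
With Lemma \ref{lemrho}, these give
\[
\frac{7}{2m\rho_2}\sum_{j\geq2}j\rho_jT_j\,p^{j-2}\geq2.07-1.8p+1.58p^2-13p^3-0.71.
\]
The right hand side decreases in $p$, and exceeds $0.26$ at $p=1/e$. Thus $-F''\geq\frac{0.26}{7\pi}L_0m\rho_2$. The two lower bounds follow from $m\rho_2>4$ and from
\[
-2a_2=\frac{L_0}\pi\rho_2\cot\frac\pi m<\frac{L_0m\rho_2}{\pi^2}.
\]
Finally, the ratio of the $j$-th term of \eqref{series} to the term $j=2$ is at most $j^2p^{j-2}|\log p|$ in absolute value. Summing over $j\geq3$ gives the last claim.
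\end{proof}

\begin{lemma}\label{lemTail}
The function $e^{t/m}L'(t)$ has negative derivative on $[m,\infty)$, and is negative for large $t$. If $t\geq m$ and $Q(t)=1$, then $Q'(t)<0$. Moreover, such points $t$ satisfy $ne^{-t/m}\to\pi/2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Since $e^{t/m}L'=-F'(p)/m$, the first claim follows from $F''<0$ and $a_1>0$. Let $Q(t)=1$ with $t\geq m$. We have $e^{-4t/5}p^{-2}\leq e^{2-4m/5}\leq e^{-18/5}$, so \eqref{rough} gives $wL<L_0p^2/30$. By \eqref{F} and Lemmas \ref{lemX} and \ref{lemConc},
\[
m^2L'Q'<p^2F''(p)+mnL'\leq-\frac{L_0p^2}{22}+wL<0.
\]
At the same point,
\[
0<-F'(p)=\frac{mL'}p\leq\frac{wL}{np}\leq\frac{9L_0}{8n}e^{1-4m/5}.
\]
Hence $-\int_0^pF''=a_1-F'(p)=\frac\pi{2n}(1+o(1))$. As $a_2\to-1/2$, the first estimate of Lemma \ref{lemConc} gives $p=O(1/n)$. The second then gives $np\to\pi/2$.
\end{proof}

\section{The case $n\geq9$}\label{sec5}

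It remains to study $0\leq t\leq m$. In this range the kernel increases with the dimension. Note that \eqref{kappa} makes sense for real $n$, with $m=n-1$.

\begin{lemma}\label{lemMon}
For fixed $x>0$, $\phi_n(x)$ is increasing in $n\geq\max\{9,x+1\}$. Moreover, $\phi_n(x)\geq\phi_9(8)$ for $8\leq x\leq m$.
\end{lemma}

\begin{proof}
By \eqref{bprop} and \eqref{tprop},
\[
\frac{n^2}x\pd_n\phi_n(x)=-\theta'\Bigl(\frac xn\Bigr)+b'\Bigl(\frac xn\Bigr)-\frac{n^2}{m^2}b'\Bigl(\frac xm\Bigr)
\geq\frac3{4e^2}-\frac1{12}\Bigl(\frac{81}{64}-1\Bigr)>0.
\]
In particular, $\phi_n(x)\geq\phi_{x+1}(x)$ for $8\leq x\leq m$. For $x\geq8$ we have $x^2b'(x)\geq1-(4/\sinh4)^2>\frac56$, and so
\[
\frac{\dd}{\dd x}\bigl[\phi_{x+1}(x)\bigr]=b'(x)-\frac{(b'-\theta')(\frac x{x+1})}{(x+1)^2}\geq b'(x)-\frac5{6x^2}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemK9}
Let $n\geq9$. Then $\kappa_n>0$ on $[0,m]$, and
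\begin{equation}\label{goal}
mn\,\kappa_n(x)>e^{-4x/5}
\end{equation}
on $[\frac32,m]$. When $n\geq11$, \eqref{goal} holds on $[0,m]$. When $n=9,10$, we have $\kappa_n'>0$ on $[0,\frac32]$.
\end{lemma}

\begin{proof}
The expansions $b(x)=\frac x{12}-\frac{x^3}{720}+\cdots$ and $\theta(y)=\frac12-\frac34y+\frac12y^2-\frac3{16}y^3+\cdots$ give
\[
\kappa_n'(0)=\frac1{2n^2},\qquad
\kappa_n''(0)=-\frac{1+m^{-3}-n^{-3}}{360}-\frac3{8n^3}>-\frac1{300}.
\]
By Lemma \ref{lemC}(a), for $0<x\leq6$,
\[
\kappa_n'(x)>\frac1{2n^2}-\frac x{300},\qquad
\kappa_n(x)>\kappa_n(0)+\frac x{2n^2}-\frac{x^2}{600}.
\]
For $n=9,10$, this shows that $\kappa_n'>0$ on $[0,\frac32]$. Since $\kappa_n(0)>0$, also $\kappa_n>0$ there. We further obtain $\kappa_9(\frac32)>\frac1{150}$, and $\kappa_{11}\geq\kappa_{11}(0)$ on $[0,\frac32]$. By Lemma \ref{lemMon}, for $n\geq11$ and $0\leq x\leq\frac32$,
\[
mn\,\kappa_n(x)\geq110\,\kappa_{11}(0)=\tfrac74>1.
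\]

To prove \eqref{goal} on $[\frac32,m]$, we evaluate \eqref{kappa} at two points. With an error of less than $10^{-6}$ in each term,
\begin{align*}
\phi_9(5)&\approx0.306784+0.005687+0.209177-0.5,\\
\phi_9(8)&\approx0.375336+0.008860+0.119773-0.5.
\end{align*}
Thus $72\kappa_9(5)>0.31$ and $72\kappa_9(8)=9\phi_9(8)>0.035$. By Lemma \ref{lemC}(b), $\kappa_9>0$ and $\kappa_9'<0$ on $[6,8]$. Since $\kappa_9'$ is convex on $[0,6]$, $\kappa_9$ first increases and then decreases on $[0,8]$. Its minimum over any subinterval is therefore attained at an endpoint. Hence
\[
72\kappa_9>0.31>e^{-6/5}\ \text{ on }[\tfrac32,5],\qquad
72\kappa_9>0.035>e^{-4}\ \text{ on }[5,8].
\]
By Lemma \ref{lemMon}, \eqref{goal} holds on $[\frac32,8]$ for all $n\geq9$. For $8\leq x\leq m$, the same lemma gives $mn\kappa_n(x)\geq n\phi_n(x)\geq9\phi_9(8)>e^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemMain} for $n\geq9$]
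On $[0,m]$, Lemma \ref{lemK9} and \eqref{g} give $g\geq\kappa>0$. So $L'>0$ and $M\geq L_0$ there. By \eqref{Q} and \eqref{rough},
\[
Q\geq\frac{mnL'}{wL}=mn\,e^t\,\frac{L'M}{L^2}\geq mn\,\kappa(t)\,e^{4t/5},\qquad 0\leq t\leq m.
\]
Thus $Q>1$ on $[\frac32,m]$, and on all of $[0,m]$ when $n\geq11$.

When $n=9,10$, we have $Q(0)<1$ by \eqref{rough}. Since $\kappa$ and $\kappa'$ are positive on $[0,\frac32]$, \eqref{g} gives $L''>0$ there. By Lemma \ref{lemX}, $Q'>0$ at every zero of $Q-1$ in this interval. So there is exactly one such zero $t_1$.

Finally, $L'(m)>0$ and $Q(m)>1$. By Lemma \ref{lemTail}, $L'$ has exactly one zero $t_3$ in $(m,\infty)$, which is simple, and $Q\leq0$ on $[t_3,\infty)$. By the same lemma, $Q-1$ has exactly one zero $t_2$ in $(m,t_3)$, which is simple and has the stated asymptotic behavior.
\end{proof}

\section{The case $n=8$}\label{sec6}

Here $\kappa(0)=-\frac1{112}$, and the kernel changes sign twice on $[0,7]$. However, it is so small that the first term of \eqref{g} dominates.

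\begin{lemma}\label{lem8}
Let $n=8$. Then
\begin{gather*}
g'>0\ \text{ on }[0,3],\qquad g>7.6\cdot10^{-4}\ \text{ on }[3,4],\\
g'<-4.8\cdot10^{-4}\ \text{ on }[4,6],\qquad g<0\ \text{ on }[6,7].
\end{gather*}
Moreover, $L\leq1.01L_0$ and $M\geq0.975L_0$ on $[0,6]$.
\end{lemma}

\begin{proof}
We evaluate $\kappa=\phi_8/x$ and $\kappa'=(\phi_8'-\kappa)/x$ from \eqref{kappa}. In the table below, the errors are less than $10^{-6}$ in the six middle columns, and less than $0.02$ in the last two.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccc|ccc|rr}
$x$ & $b(x)$ & $d(x)$ & $\theta(x/8)$ & $b'(x)$ & $d'(x)$ & $\frac18\theta'(x/8)$ & $10^4\kappa$ & $10^4\kappa'$\\
\hline
3 & 0.219062 & 0.004428 & 0.279956 & 0.055970 & 0.001452 & $-0.055735$ & $11.49$ & $1.80$\\
4 & 0.268657 & 0.005868 & 0.228990 & 0.043495 & 0.001425 & $-0.046441$ & $8.79$ & $-6.00$\\
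6 & 0.335818 & 0.008647 & 0.151545 & 0.025287 & 0.001350 & $-0.031809$ & $-6.65$ & $-7.51$\\
7 & 0.358056 & 0.009974 & 0.122647 & & & & $-13.32$ &
\end{tabular}
\end{center}

Since $\kappa'$ is convex on $[0,6]$ and $\kappa'(6)<\kappa'(4)$, it is decreasing on $[0,4]$ and is at most $\kappa'(4)$ on $[4,6]$. In particular, $\kappa$ is concave on $[0,4]$. On $[6,7]$, Lemma \ref{lemC}(b) gives $49\kappa(7)\leq x^2\kappa(x)\leq36\kappa(6)$. Therefore
\begin{equation}\label{k8}
\begin{aligned}
10^4\kappa'&>1.7\ \text{ on }[0,3],&\qquad 10^4\kappa&>8.7\ \text{ on }[3,4],\\
10^4\kappa'&<-5.9\ \text{ on }[4,6],&\qquad -19<10^4\kappa&<-4\ \text{ on }[6,7].
\end{aligned}
\end{equation}
On $[0,6]$, $\kappa$ rises from $-\frac1{112}$ to a maximum in $(3,4)$, and then falls to $\kappa(6)$. This maximum is at most $\kappa(3)+\kappa'(3)<0.0014$. By concavity, $\kappa(x)\geq-\frac1{112}(1-\frac x3)$ on $[0,3]$. Hence $|\kappa|\leq\frac1{112}$ on $[0,7]$, and with $\delta=0.024$,
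\begin{gather*}
\int_0^7|\kappa|\leq\tfrac3{224}+6\cdot0.0014+0.0019<\delta,\\
|\kappa(0)|+\int_0^6|\kappa'|\leq\tfrac2{112}+2\cdot0.0014+0.0007<\delta.
\end{gather*}
It follows that $|\kappa^{*j}|\leq\delta^{j-1}/112$ on $[0,7]$. By \eqref{g}, both $|g-\kappa|$ on $[0,7]$ and $|g'-\kappa'|$ on $[0,6]$ are at most
\[
\frac1{112}\sum_{j\geq2}\frac{\delta^{j-1}}{j!}<1.1\cdot10^{-4}.
\]
Together with \eqref{k8}, this proves the four inequalities for $g$ and $g'$. It also gives $g<0.0016$ on $[0,6]$ and $\int_0^6|g|<0.025$. The bounds for $L$ and $M$ follow, the latter by \eqref{M}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemMain} for $n=8$]
We have $g(0)<0$. By Lemma \ref{lem8}, $L'$ has exactly two zeros in $[0,7]$, namely $t_0\in(0,3)$ and $t_3\in(4,6)$, and both are simple. Since $L'(7)<0$, Lemma \ref{lemTail} gives $L'<0$ on $[7,\infty)$. Thus $Q\leq0$ outside $(t_0,t_3)$.

On $[3,t_3]$, Lemma \ref{lem8} gives $1/w=e^tM/L\geq0.96e^t$, and so
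\begin{equation}\label{Q8}
Q\geq\frac{8g}{1.01}\,(8.64e^t-2)\geq67\,e^tg.
\end{equation}
In particular, $Q>67\cdot20\cdot7.6\cdot10^{-4}>1$ on $[3,4]$.

On $[t_0,3]$ we have $L''>0$. By Lemma \ref{lemX}, $Q'>0$ at every zero of $Q-1$ there, so there is exactly one such zero $t_1$. At any zero of $Q-1$ in $[4,t_3]$, \eqref{Q8} gives $g<2.8\cdot10^{-4}$. By Lemmas \ref{lemX} and \ref{lem8},
\[
gQ'<g'+\tfrac97g<(-4.8+3.6)\cdot10^{-4}<0.
\]
So there is exactly one such zero $t_2$, and both $t_1$ and $t_2$ are simple.
\end{proof}

Together with Section \ref{sec5}, this establishes Lemma \ref{lemMain} for every $n\geq8$, and with it Theorems \ref{thm1}--\ref{thm3}.

\end{document}
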